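\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[CR Gap Theorems]{Gap Theorems in a Complete Strictly Pseudoconvex CR Manifold of Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32V05, 32V20; Secondary 32W20, 53C55.}
\keywords{Gap theorem, Sasakian manifold, Ricci curvature, complex Monge-Amp\`ere equation}

\begin{abstract}
We prove that a complete noncompact strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion and nonnegative pseudohermitian Ricci curvature is Ricci flat if the mean of its scalar curvature on balls of radius $r$ is $O(r^{-2}(\log r)^{-n-1})$ along one divergent sequence of radii. Nothing is assumed about the rest of the curvature or the volume growth. The theorem also holds for K\"ahler manifolds, where it gives a conjecture of G. Liu up to the logarithmic factor. We also obtain flatness at the optimal rate $o(r^{-2})$ under conditions weaker than nonnegative bisectional curvature, which extends the theorem of Chang and Fan.
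\end{abstract}
\maketitle

\section{Introduction}

Mok, Siu and Yau \cite{msy} showed that a complete noncompact K\"ahler manifold of dimension at least two, with nonnegative bisectional curvature and maximal volume growth, is flat if its scalar curvature $S$ is $O(r^{-2-\varepsilon})$. Ni \cite{n} removed the volume hypothesis and weakened the decay to
\begin{equation}\label{sharp}
\liminf_{r\to\infty}\frac{r^2}{V_o(r)}\int_{B_o(r)}S\,d\mu=0 .
\end{equation}
For averaged decay $o(r^{-2})$, Ni and Niu \cite{nn} needed only nonnegative Ricci and orthogonal bisectional curvature. These proofs deform the Ricci form or its potential by a heat equation, and need more than Ricci curvature to keep it nonnegative.

G. Liu \cite[Conjecture 2]{l2} conjectured that $Ric\ge0$ and \eqref{sharp} already force a complete noncompact K\"ahler manifold to be Ricci flat. He proved this when the volume growth is almost Euclidean, and when the volume growth is maximal and the full curvature tensor decays quadratically. To our knowledge, without such additional hypotheses the conclusion was not known even for decay $O(r^{-2-\varepsilon})$.

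In CR geometry, Chang and Fan \cite{cf} proved that a complete noncompact strictly pseudoconvex CR manifold with vanishing torsion and nonnegative bisectional curvature is flat if the average of $S$ is $o(r^{-2})$. See \cite{cchl,chl} for the CR Poincar\'e-Lelong equation and three-circle theorem. Our main result replaces bisectional curvature by Ricci curvature. Below, $S$ is the Tanaka-Webster scalar curvature and $B_o(r)$ is the Carnot-Carath\'eodory ball, of volume $V_o(r)$.

\begin{thm}\label{t1}
Let $M$ be a complete noncompact strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion and nonnegative pseudohermitian Ricci curvature. If
\[
\liminf_{r\to\infty}\frac{r^2(\log r)^{n+1}}{V_o(r)}\int_{B_o(r)}S\,d\mu<\infty
\]
for some $o\in M$, then $Ric\equiv0$.
\end{thm}

We do not know whether the logarithm can be removed, so Liu's conjecture itself remains open. We can remove it under the further conditions
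\begin{equation}\label{curv}
R_{1\bar11\bar1}\ge0,\qquad \sum_{i,j}R_{i\bar ij\bar j}(a_i-a_j)^2\ge0
\end{equation}
for all unitary frames and all real $a_1,\dots,a_n$. These say that the holomorphic sectional curvature and the quadratic orthogonal bisectional curvature are nonnegative. Together with $Ric\ge0$ they are implied by, and algebraically weaker than, nonnegative bisectional curvature (see \cite{nn}). The next theorem therefore contains that of \cite{cf}.

\begin{thm}\label{t2}
Let $M$ be a complete noncompact strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion, $Ric\ge0$ and \eqref{curv}. If \eqref{sharp} holds for some $o\in M$, then $M$ is flat.
\end{thm}

Both theorems come from the following statement on closed forms.

\begin{thm}\label{t3}
Let $M$ be either a complete noncompact strictly pseudoconvex CR $(2n+1)$-manifold with vanishing torsion, or a complete noncompact K\"ahler manifold of complex dimension $n$. Assume $Ric\ge0$. Let $\rho\ge0$, $\rho\not\equiv0$, be a smooth closed $(1,1)$-form, basic in the CR case. Then, for every $o\in M$:

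{\rm(i)} $\displaystyle\lim_{r\to\infty} r^2(\log r)^{n+1}\fint_{B_o(r)}\tr\rho\,d\mu=\infty$;

{\rm(ii)} if \eqref{curv} also holds, then $\displaystyle\liminf_{r\to\infty} r^2\fint_{B_o(r)}\tr\rho\,d\mu>0$.
\end{thm}

For K\"ahler manifolds, the version of (ii) with $\limsup$ follows by combining Ni-Tam \cite{nt} with Liu \cite{l1}. Our proof of (ii) is a one-scale form of that combination. The main new result is (i).

\begin{rem}
Every complete K\"ahler manifold $N$ with exact K\"ahler form $d\alpha$ gives a torsion-free CR manifold $(N\times\mathbb R,\,dt+\alpha)$ with the same curvature. The Taub-NUT metric thus shows that one cannot conclude flatness in Theorem \ref{t1}. The product of a smoothed two-dimensional cone with $\mathbb C^{n-1}$ shows that the power $r^2$ is optimal in both theorems.
\end{rem}

The idea of the proof of (i) is as follows. On a domain of radius $R$ we solve
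\[
(\omega+dd^c\phi)^n=e^{\beta(\phi-h)}\omega^n ,
\]
where $\beta$ is large and $h$ is a bump of height almost $R^2$, with a hole at a fixed place where $\tr\rho>0$. As in Berman \cite{b}, $\phi$ approximates the envelope of $h$. We show that, up to a power of $\log R$, the hole carries as much Monge-Amp\`ere mass as the whole domain. A Cauchy-Schwarz inequality of the kind used by Popovici \cite{p} then bounds $\int\tr\rho$ from below.

To estimate the mass, we interpolate between $0$ and $\phi$ so that at time $1/\log R$ the density is bounded, and apply a weighted form of Yau's Moser iteration \cite{y}. The interpolation rests on Schumacher's computation \cite{sc}. It is suggested by the convexity theorem of Berman and Berndtsson \cite{bb}, but needs no regularity theory for geodesics.

Section 2 contains the notation and a reduction to compact Reeb closures. Section 3 gives the weighted Monge-Amp\`ere estimate, and Section 4 the interpolation. The theorems are proved in Section 5. Solvability and a boundary estimate for the Dirichlet problem are in Appendix A.

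\section{Preliminary}

All manifolds are connected, and completeness refers to the Webster metric. Let $\theta$ be the contact form and $T$ its Reeb field. Since the torsion vanishes, $T$ generates a flow of automorphisms. The local leaf spaces of this flow are K\"ahler, with K\"ahler form $\omega=d\theta$, and their curvature is the pseudohermitian curvature. A function or form is \emph{basic} if it is locally pulled back from these spaces. The Ricci form is closed and basic, and has trace $S$.

For basic $f$ we use the transverse operators
\[
dd^cf=i\partial\bar\partial f,\qquad \omega_f=\omega+dd^cf,\qquad \Delta f=\tr dd^cf,
\]
where $\tr=\tr_\omega$. Note that $df\wedge d^cf\le|\partial f|^2\omega$. We put $d\mu=\theta\wedge\omega^n$, and $\int\alpha$ means $\int\theta\wedge\alpha$ for a basic $2n$-form $\alpha$. Stokes' formula holds as on a K\"ahler manifold, because basic forms of degree $2n+1$ vanish.

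Let $G$ be the closure of the Reeb flow in the isometry group. Either $G$ is a compact torus, or $G\cong\mathbb R$ acts freely and properly. In the second case $N=M/G$ is a complete K\"ahler manifold, and it is noncompact because its K\"ahler form is exact. We shall work in one of two settings:

(A) $M$ is the CR manifold and $G$ is compact;

(B) $M=N\times S^1$, with $N$ complete noncompact K\"ahler, $\theta$ the angle form, $\omega$ the K\"ahler form of $N$, and $G=S^1$.

In both, basic functions are the $G$-invariant ones. Let $r(x)$ be the infimum of the lengths of horizontal curves from the orbit $G\cdot o$ to $x$. It is basic and proper, and $|\partial r|^2\le\frac12$. Set
\[
D(s)=\{r<s\},\qquad V(s)=\mu(D(s)),\qquad k(s)=s^2\fint_{D(s)}\tr\rho\,d\mu ,
\]
and $\nu=2n+1$, $\gamma=\nu/(\nu-2)$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$. We always assume $Ric\ge0$.

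\begin{lem}\label{tools}
In settings {\rm(A)} and {\rm(B)} the following hold for $R\ge1$.

{\rm(i)} $V(s)/s^\nu$ is nonincreasing.

{\rm(ii)} If $f$ is basic, Lipschitz and compactly supported in $D(R)$, then
\[
\Big(\fint_{D(R)}|f|^{2\gamma}\Big)^{1/\gamma}\le CR^2\fint_{D(R)}|\partial f|^2 .
\]

{\rm(iii)} There is a basic $\chi\in C_c^\infty(D(3R/4))$ with $0\le\chi\le1$, $\chi=1$ on $D(R/2)$, and $|\Delta\chi|\le CR^{-2}$.

{\rm(iv)} If $R/4\le s<s'\le R$ and $f\ge0$ is basic with $\Delta f\ge0$ on $D(s')$, then
\[
\sup_{D(s)}f\le C\Big(\frac R{s'-s}\Big)^\nu\frac1{V(R)}\int_{D(s')}f .
\]
\end{lem}

\begin{proof}
Let $g_\varepsilon$ be the horizontal metric plus $\varepsilon^2\theta^2$. By O'Neill's formulas, $Ric(g_\varepsilon)\ge-C\varepsilon^2$. Its Laplacian on basic functions is $2\Delta$, and its volume form is a constant multiple of $d\mu$. Also $r$ is the $g_\varepsilon$-distance to $G\cdot o$, since any curve can be made horizontal by sliding it along the flow.

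For each $\delta>0$, a finite arc of the Reeb orbit of $o$ is $\delta$-dense in $G\cdot o$. So the $g_\varepsilon$-diameter of $G\cdot o$ tends to $0$ with $\varepsilon$, and $D(s)$ lies between the $g_\varepsilon$-balls about $o$ of radii $s$ and $s+o(1)$. Letting $\varepsilon\to0$, we get (i) from the Bishop-Gromov inequality. Part (ii) follows from the local Sobolev inequality \cite{sa} and the Dirichlet-Poincar\'e inequality \cite{ls}. For (iii), average the Cheeger-Colding cutoff \cite{cc} over $G$. Part (iv) follows from the mean value inequality \cite{ls} on balls of radius $s'-s$ and volume comparison.
\end{proof}

\begin{lem}\label{red}
It suffices to prove Theorem \ref{t3} in settings {\rm(A)} and {\rm(B)}, with $D(r)$ in place of $B_o(r)$.
\end{lem}

\begin{proof}
The K\"ahler case is setting (B). In setting (A) we have $B_o(s)\subset D(s)\subset B_o(s+s_0)$ for a fixed $s_0$. By Lemma \ref{tools}(i), $\fint_{D(s/2)}f\le C\fint_{B_o(s)}f$ for $f\ge0$ and large $s$.

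Suppose now $G\cong\mathbb R$, with projection $\pi:M\to N$. Let $l(y,s)$ be the $\theta$-length of $\pi^{-1}(y)\cap B_o(s)$, and put $l_0=l(\pi(o),s/2)$. As $G$ acts isometrically, the triangle inequality gives
\[
l(y,s)\ge l_0\ \text{ for }y\in B':=B^N_{\pi(o)}(s/2),\qquad l(y,s/4)\le l_0\ \text{ for all }y .
\]
Hence $\int_{B_o(s)}f\ge l_0\int_{B'}f\,\omega^n$ for basic $f\ge0$, and $V_o(s/4)\le l_0\int_{B'}\omega^n$. Carnot-Carath\'eodory balls are doubling \cite{bbg}, so $V_o(s)\le CV_o(s/4)$. Thus $\fint_{B'}f\le C\fint_{B_o(s)}f$, and we may replace $M$ by $N\times S^1$.
\end{proof}

From now on we are in setting (A) or (B). For each large $R$ we fix a smooth $G$-invariant domain $\Omega$ with $\overline{D(3R/4)}\subset\Omega\Subset D(R)$. Linear Dirichlet problems for $\Delta$ with basic data are solved by using the $G$-invariant elliptic operator $\Delta+T^2$.

\section{Weighted Monge-Amp\`ere Estimates}

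Call a basic $\psi\in C^\infty(\bar\Omega)$ \emph{admissible} if $\omega_\psi>0$, $\psi\ge0$, and $\psi=0$ on $\partial\Omega$. Its \emph{density} is $\omega_\psi^n/\omega^n$, and we write $\Delta_\psi=\tr_{\omega_\psi}dd^c$. The next proposition is proved in Appendix A.

\begin{prop}\label{dir}
Let $\beta\ge1$, and let $F\ge0$ be smooth and basic on $\bar\Omega$. There is a unique admissible $\psi=P_\beta F$ with
\begin{equation}\label{ma}
\omega_\psi^n=e^{\beta(\psi-F)}\omega^n ,
\end{equation}
and it is smooth in any parameter on which $F$ depends smoothly. Moreover:

{\rm(i)} if $F\le h$, where $h$ is smooth and basic with $1+\Delta h/n\le e^{a/n}$ for a constant $a\ge0$, then $\psi\le h+a/\beta$;

{\rm(ii)} if $\omega_F\ge0$, $F\le\tau$ and $F|_{\partial\Omega}=0$, then $\psi\ge F-(\tau+n\log\beta)/\beta$.
\end{prop}

An admissible $\psi$ has nonpositive outer normal derivative. So Stokes' formula gives $\int_\Omega dd^c\psi\wedge\Theta\le0$ for every closed positive basic $(n-1,n-1)$-form $\Theta$. Replacing one factor $\omega_\psi$ by $\omega$ at a time, we obtain
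\begin{equation}\label{flux}
\int_\Omega\omega_\psi^j\wedge\omega^{n-j}\le V(R),\qquad
n\int_\Omega\rho\wedge\omega_\psi^{n-1}\le\int_{D(R)}\tr\rho\,d\mu .
\end{equation}

The following estimate involves only first derivatives of the weight. This matters because Ricci curvature gives no pointwise control of the complex Hessian of a cutoff function.

\begin{lem}\label{wt}
Let $\psi$ be admissible, and let $\lambda>0$, $E\ge0$ be constants. Let $\Psi:[0,\infty)\to[0,3]$ be Lipschitz and piecewise $C^1$, with $\Psi\le-\lambda\Psi'$. Let $\eta\ge0$ be basic, Lipschitz and compactly supported in $\Omega$, with $4\lambda|\partial\eta|^2\le\eta^2+E$. Then
\[
\int\eta^2\big(\Psi(\psi)+|\Psi'(\psi)||\partial\psi|^2\big)d\mu\le C\int\eta^2\Psi(\psi)\,\omega_\psi^n+CE\,V(R).
\]
\end{lem}

\begin{proof}
Put $\Theta_j=\omega_\psi^j\wedge\omega^{n-1-j}$ and
\[
A_j=\int\eta^2\Psi\,\omega_\psi^j\wedge\omega^{n-j},\qquad B_j=\int\eta^2|\Psi'|\,d\psi\wedge d^c\psi\wedge\Theta_j .
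\]
Integration by parts, the Cauchy-Schwarz inequality and \eqref{flux} give
\begin{align*}
A_{j+1}-A_j&=B_j-2\int\eta\Psi\,d\eta\wedge d^c\psi\wedge\Theta_j\\
&\ge\tfrac12B_j-2\lambda\int\Psi\,d\eta\wedge d^c\eta\wedge\Theta_j
\ \ge\ \tfrac12B_j-\tfrac12A_j-\tfrac32E\,V(R).
\end{align*}
Thus $A_j+B_j\le2A_{j+1}+3E\,V(R)$. Apply this for $j=0,\dots,n-1$.
\end{proof}

\section{Interpolation under Nonnegative Ricci Curvature}

In this section we fix constants $\tau>0$, $a\ge1$ and a basic $h\in C_c^\infty(\Omega)$ with
\begin{equation}\label{hh}
0\le h\le\tau,\qquad 1+\Delta h/n\le e^{a/n}.
\end{equation}
Let $F(x,t)=F_t(x)$ be smooth on $\bar\Omega\times[0,1]$ and basic in $x$. Write $t=z+\bar z$, and let $\hat\omega_F$ be $\omega+dd^cF$ computed in all the variables $(x,z)$. We call $F$ a \emph{subgeodesic} if $\hat\omega_F\ge0$. Then $\omega_{F_t}\ge0$ and $F$ is convex in $t$. With a dot denoting $\partial/\partial t$, let
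\[
\mathcal S=\{F\text{ a subgeodesic}:\ 0\le F\le th,\ \ \dot F\le\tau\}.
\]
Every $F\in\mathcal S$ vanishes at $t=0$ and off $\supp h$, and has $\dot F\ge0$ by convexity.

\begin{lem}\label{sub}
There is $\beta_0$ such that, for all $\beta\ge\beta_0$ and $F\in\mathcal S$, the family $\psi_t=P_\beta F_t$ satisfies $0\le\dot\psi\le\tau$, and $\psi+t(t-1)/(2\beta)$ is a subgeodesic.
\end{lem}

\begin{proof}
Differentiating \eqref{ma}, we get
\begin{equation}\label{lin}
(\Delta_\psi-\beta)\dot\psi=-\beta\dot F,\qquad \dot\psi|_{\partial\Omega}=0 .
\end{equation}
The maximum principle gives $0\le\dot\psi\le\tau$. It remains to show that
\[
\Gamma:=\ddot\psi-|\partial\dot\psi|^2_{\omega_\psi}\ge-1/\beta .
\]

We follow the computation of \cite{sc}. Let $\varphi$ be a local potential of $\hat\omega_\psi$. Then $\Gamma=\varphi_{z\bar z}-\varphi^{i\bar j}\varphi_{z\bar j}\varphi_{i\bar z}$, and this expression is unchanged by linear substitutions $x\mapsto Ax+bz$. Use one to arrange $\varphi_{i\bar j}=\delta_{ij}$ and $\varphi_{z\bar j}=0$ at a given point. At that point, summing over $i,j$,
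\begin{align*}
\Delta_\psi\Gamma&=\varphi_{z\bar zi\bar i}-|\varphi_{zi\bar j}|^2-|\varphi_{z\bar i\bar j}|^2,\\
(\log\det\varphi_{i\bar j})_{z\bar z}&=\varphi_{z\bar zi\bar i}-|\varphi_{zi\bar j}|^2 .
\end{align*}
On the other hand, by \eqref{ma} and $Ric\ge0$, in all the variables we have
\[
dd^c\log\det\varphi_{i\bar j}=\beta(\hat\omega_\psi-\hat\omega_F)-Ric\le\beta\,\hat\omega_\psi .
\]
Since $\varphi_{z\bar z}=\Gamma$ at the point, it follows that $\Delta_\psi\Gamma\le\beta\Gamma$. So $\Gamma(\cdot,t)$ has no negative interior minimum. On $\partial\Omega$ we have $\ddot\psi=0$, and Lemma \ref{bdry} gives $\Gamma\ge-C'\beta^{-2}$, with $C'$ independent of $\beta$, $F$ and $t$. Take $\beta_0=\max(1,C')$.
\end{proof}

By Proposition \ref{dir}(i), the density of $P_\beta h$ is at most $e^a$. We now produce intermediate potentials whose density is essentially at most $e^{t_0a+2}$.

\begin{prop}\label{int}
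Let $0<t_0<1$, $\beta\ge\beta_0$ and $\phi=P_\beta h$. Put $\delta_\beta=(\tau+a+1+n\log\beta)/\beta$. There are admissible functions $\psi_j$, with densities $f_j$, such that
\begin{gather}
\phi-(1-t_0)\tau-\delta_\beta\le\psi_j\le t_0h+\delta_\beta,\label{sand}\\
\lim_{j\to\infty}\int_\Omega(f_j-e^{t_0a+2})_+\,d\mu=0 .\label{dens}
\end{gather}
\end{prop}

\begin{proof}
Let $\widetilde{\max}(x,y)=\frac12(x+y+\vartheta(x-y))$, where $\vartheta$ is smooth and convex, and $\vartheta(s)=|s|$ for $|s|\ge1/\beta$. Suppose that $F\in\mathcal S$ and that $K$ is a subgeodesic with
\begin{equation}\label{comp}
K\le th-1/\beta,\qquad \dot K\le\tau .
\end{equation}
Then $\widetilde{\max}(F,K)\in\mathcal S$. Indeed, it is a subgeodesic, it lies between $\max(F,K)$ and $\widetilde{\max}(th,th-1/\beta)=th$, and its $t$-derivative is a convex combination of $\dot F$ and $\dot K$.

Since $\phi\le h+a/\beta$ and $h\le\tau$, the subgeodesic
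\[
K^0=\phi-(1-t)\tau-(a+1)/\beta
\]
satisfies \eqref{comp}. Put $F^1=\widetilde{\max}(0,K^0)\in\mathcal S$. Given $F^j\in\mathcal S$, define
\[
K^j_t=P_\beta F^j_t+\frac{t(t-1)}{2\beta}-\frac{ta+1}\beta,\qquad F^{j+1}=\widetilde{\max}(F^j,K^j).
\]
By Lemma \ref{sub} and $a\ge1$, $K^j$ is a subgeodesic with $\dot K^j\le\tau$. Also $K^j_0=-1/\beta$, and $K^j_1\le h-1/\beta$ by Proposition \ref{dir}(i). Convexity in $t$ now gives \eqref{comp}, so $F^{j+1}\in\mathcal S$.

Let $\psi_j=P_\beta F^j_{t_0}$. Since $K^0_{t_0}\le F^j_{t_0}\le t_0h$, the two parts of Proposition \ref{dir} give \eqref{sand}. From $K^j\le F^{j+1}$ we get
\[
f_j=e^{\beta(\psi_j-F^j_{t_0})}\le e^{t_0a+2}\exp\big(\beta(F^{j+1}_{t_0}-F^j_{t_0})\big).
\]
The sequence $F^j$ increases and stays in $[0,\tau]$. Hence the last factor is bounded and tends to $1$ pointwise, and \eqref{dens} follows by dominated convergence.
\end{proof}

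\section{Proof of the CR Gap Theorems}

\begin{proof}[Proof of Theorem \ref{t3}{\rm(i)}]
Fix basic $\zeta,\xi\in C_c^\infty(M,[0,1])$, independent of $R$, such that $U=\{\zeta=1\}$ has positive measure, $\xi=1$ on $\supp\zeta$, and $\tr\rho\ge c_0>0$ on $\supp\xi$. For large $R$ write $V=V(R)$, $L=\log R$, and
\[
\tau=R^2L^{-1/(2n)},\qquad h=\tau(\chi-\zeta),\qquad a=(2n+1)L,\qquad t_0=1/L,
\]
with $\chi$ from Lemma \ref{tools}(iii). We have $n+\Delta h\le C_1\tau$ with $C_1$ independent of $R$, so \eqref{hh} holds for large $R$. Also put
\[
\kappa=t_0\tau,\qquad \Lambda=R^2/\kappa=L^{1+1/(2n)},\qquad \ell=2\sqrt\tau,\qquad q=e^{-R/(2\ell)} .
\]
Our weight is $\eta_0=(e^{-r/\ell}-q)_+$. It vanishes outside $D(R/2)$, and
\begin{equation}\label{eta}
|\partial\eta_0|^2\le(\eta_0+q)^2/(2\ell^2).
\end{equation}
Note that $q=\exp(-\frac14L^{1/(4n)})$ decays faster than every power of $L$.

With $R$ fixed, take $\beta\ge\beta_0$ so large that $\delta_\beta\le\kappa/8$. Let $\phi=P_\beta h$, let $f$ be its density, and define
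\[
m=\int\xi\,\omega_\phi^n,\qquad W=\frac1V\int_{\{\phi\le\tau-\kappa/4\}}\eta_0^2\,d\mu .
\]

\smallskip
\textbf{Step 1: Lower bound for $W$.} Since $t_0a+2=2n+3$, Proposition \ref{int} gives an admissible $\psi$ which satisfies \eqref{sand} and whose density $f_\psi$ satisfies
\begin{equation}\label{d2}
\int_\Omega(f_\psi-e^{2n+3})_+\,d\mu\le q^{4L}V .
\end{equation}
Put
\[
v=(1-2\psi/\kappa)_+,\qquad Z=\eta_0v\in[0,1],\qquad I(p)=\frac1V\int Z^p\,d\mu+q^p .
\]
By the left side of \eqref{sand}, $\phi\le\tau-\kappa/4$ wherever $v>0$. Hence $I(2)\le W+q^2$. By the right side, $v\ge3/4$ on $U$, so $Z\ge1/2$ on $U$ for large $R$. Lemma \ref{tools}(i) then gives, for large $R$,
\begin{equation}\label{low}
I(p)\ge2^{-p}R^{-\nu-1}\qquad(p\ge2).
\end{equation}

Let $2\le p\le4L=\ell^2/\kappa$. We apply Lemma \ref{wt} with $\Psi(y)=(1-2y/\kappa)_+^p$, $\lambda=\kappa/(2p)$ and $\eta=\eta_0^{p/2}$. We may take $E=q^p$, because \eqref{eta} gives
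\[
4\lambda|\partial\eta|^2\le\frac{p\kappa}{4\ell^2}\eta_0^{p-2}(\eta_0+q)^2\le\eta_0^p+q^p .
\]
In view of \eqref{d2}, the lemma yields
\[
p\kappa\int\eta_0^pv^{p-1}|\partial v|^2d\mu\le CV\,I(p).
\]
Using \eqref{eta} again and $p/\ell^2\le1/\kappa$, we obtain
\begin{align*}
\int|\partial Z^{(p+1)/2}|^2d\mu&\le Cp^2\int\big(\eta_0^pv^{p-1}|\partial v|^2+\ell^{-2}(Z^p+q^p)\big)d\mu\\
&\le\frac{Cp}\kappa\,V\,I(p),
\end{align*}
where the integrals are over $D(R)$. By Lemma \ref{tools}(ii),
\[
I(\gamma(p+1))^{1/\gamma}\le Cp\Lambda\,I(p)\qquad(2\le p\le4L).
\]

Let $p_0=2$ and $p_{i+1}=\gamma(p_i+1)$, so that $p_i\le C\gamma^i$. Let $i_*$ be the first index with $p_{i_*}>4L$. Since $\sum_{i\ge0}\gamma^{-i}=\nu/2$, iteration gives
\[
I(p_{i_*})^{\gamma^{-i_*}}\le I(2)\prod_{i<i_*}(Cp_i\Lambda)^{\gamma^{-i}}\le C\Lambda^{\nu/2}I(2).
\]
We have $p_{i_*}\le C\gamma^{i_*}$ and $L\le C\gamma^{i_*}$, so the left side is at least $c$ by \eqref{low}. Therefore
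\begin{equation}\label{s1}
W+q^2\ge c\Lambda^{-\nu/2}.
\end{equation}

\smallskip
\textbf{Step 2: Lower bound for $m$.} Apply Lemma \ref{wt} to $\phi$, with $\eta=\eta_0$, $\lambda=\tau$, $E=q^2$ and
\[
\Psi(y)=e^{1-y/\tau}\min\big\{1,\ (8(\tau-y)/\kappa-1)_+\big\}.
\]
Here $\Psi\ge1$ on $[0,\tau-\kappa/4]$ and $\Psi=0$ on $[\tau-\kappa/8,\infty)$. At a point where $\eta_0\Psi(\phi)>0$ and $\xi<1$ we have $h=\tau$, and so $f=e^{\beta(\phi-\tau)}\le e^{-\beta\kappa/8}$. Hence
\[
W\le C\big(m/V+e^{-\beta\kappa/8}+q^2\big).
\]
Compare this with \eqref{s1}. For all large $R$, and all $\beta$ large depending on $R$,
\begin{equation}\label{s2}
m\ge c\Lambda^{-\nu/2}V .
\end{equation}

\smallskip
\textbf{Step 3: Upper bound for $m$.} We have $f\le e^a$ and $\beta f\Delta(\phi-h)=f\Delta\log f\le\Delta f$. Therefore
\[
\int\xi f\tr\omega_\phi\,d\mu\le\int\xi f(n+\Delta h)\,d\mu+\frac1\beta\int f\Delta\xi\,d\mu\le2C_1\tau m
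\]
for large $\beta$, where \eqref{s2} is used to absorb the term with $1/\beta$. Since $\rho\ge0$, on $\supp\xi$ we have $c_0\le\tr\rho\le(\tr\omega_\phi)(\tr_{\omega_\phi}\rho)$. The Cauchy-Schwarz inequality and \eqref{flux} give
\[
c_0m^2\le\int\xi f\tr\omega_\phi\,d\mu\cdot n\int_\Omega\rho\wedge\omega_\phi^{n-1}\le2C_1\tau m\,\frac{k(R)V}{R^2}.
\]
Combining this with \eqref{s2}, we find
\[
k(R)\ge\frac{c\,c_0}{C_1}\,\frac{R^2}\tau\,\Lambda^{-\nu/2}=\frac{c\,c_0}{C_1}(\log R)^{-n-1+\frac1{4n}}
\]
for all large $R$. By Lemma \ref{red}, this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}{\rm(ii)}]
Fix $s_1$ with $\rho\not\equiv0$ on $D(s_1)$. Let $R$ be large, and write $k=k(R)>0$ and $V=V(R)$. Let $u\le0$ solve $\Delta u=\tr\rho$ in $\Omega$, with $u=0$ on $\partial\Omega$, and extend $u$ by zero.

\smallskip
\textbf{Step 1: An approximate potential.} Put $y=1-u/k$ and $\delta=(\gamma-1)/(\gamma+1)$. Testing the equation with $1-y^{-\delta}$ gives $R^2\fint_{D(R)}y^{-1-\delta}|\partial y|^2\le C$. Since $\gamma(1-\delta)=1+\delta$, Lemma \ref{tools}(ii) applied to $y^{(1-\delta)/2}-1$ gives $\fint_{D(R)}y^{1+\delta}\le C$. By the Cauchy-Schwarz inequality,
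\begin{equation}\label{u}
\fint_{D(R)}\big(|u|+R|\partial u|\big)\le Ck .
\end{equation}

The form $\sigma=\rho-dd^cu$ on $\Omega$ is closed and trace free. It vanishes if $n=1$. If $n\ge2$ it is transversally harmonic, and Bochner's formula with the second inequality in \eqref{curv} gives $\Delta|\sigma|^2\ge0$. Moreover $|\sigma|^2\omega^n=-c\,\sigma\wedge\sigma\wedge\omega^{n-2}$.

Let $Q(s)=\sup_{D(s)}|\sigma|$ and $R/2\le s<s'\le3R/4$. Take a basic cutoff $\eta$ which equals $1$ on $D((s+s')/2)$, vanishes outside $D(s')$, and has $|\partial\eta|\le C/(s'-s)$. Write one factor $\sigma$ as $\rho-dd^cu$ and integrate by parts. By \eqref{u},
\[
\int\eta|\sigma|^2\le CQ(s')\int_{D(s')}\big(\tr\rho+|\partial\eta||\partial u|\big)\le\frac{CkV}{R(s'-s)}\,Q(s').
\]
Lemma \ref{tools}(iv) now gives
\[
Q(s)^2\le C\Big(\frac R{s'-s}\Big)^{\nu+1}\frac k{R^2}\,Q(s').
\]
Iterating along the radii $(3-2^{-i})R/4$, we get $Q(R/2)\le CkR^{-2}$. Thus
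\begin{equation}\label{qpsh}
dd^cu\ge-C_2kR^{-2}\omega\quad\text{on }D(R/2),\qquad C_2=C_2(n)>0 .
\end{equation}

\smallskip
\textbf{Step 2: A three-circle inequality.} Let $\mathcal M(s)=\max_{r\le s}u$. We claim, following the argument of \cite{l1}, that $\mathcal M(s)+C_2ks^2/R^2$ is convex in $\log s$ for $0<s<R/2$. Otherwise $\mathcal M-b$ has a local maximum at some $s_0$, for a function
\[
b(s)=b_1\log s-C_2ks^2/R^2 .
\]
Since $\mathcal M$ is nondecreasing, $b'(s_0)\ge0$. Since $\Delta u\ge0$, there is $x$ with $r(x)=s_0$ and $u(x)=\mathcal M(s_0)$.

Let $x(s)$, $0\le s\le s_0$, be a minimizing horizontal curve of unit speed from $G\cdot o$ to $x$. It is a geodesic of every $g_\varepsilon$. Put $e=x'(s_0)$. Along the prolonged geodesic $r(x(s))\le s$, so the transverse Hessian of $u$ satisfies $\nabla^2u(e,e)\le b''(s_0)$.

Next use the second variation formula for $g_\varepsilon$ with the field $(s/s_0)Jx'(s)$. By the first inequality in \eqref{curv} and O'Neill's formulas, its index form is at most $1/s_0+O(\varepsilon^2)$. Hence, along the geodesic from $x$ with velocity $Je$ and parameter $t$,
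\[
r\le s_0+\tfrac12t^2\big(1/s_0+O(\varepsilon^2)\big)+o(t^2).
\]
Letting $\varepsilon\to0$ gives $\nabla^2u(Je,Je)\le b'(s_0)/s_0$. Altogether,
\[
2\,dd^cu(e,Je)\le b''(s_0)+b'(s_0)/s_0=-4C_2k/R^2 .
\]
This contradicts \eqref{qpsh} and proves the claim.

We have $\mathcal M\le0$, and $\mathcal M(R/8)\ge-Ck$ by \eqref{u}. The claim therefore gives
\[
\mathcal M(2s_1)-\mathcal M(s_1)\le\mathcal M(R/4)-\mathcal M(R/8)+Ck\le Ck .
\]
So $\mathcal M(2s_1)-u$ is nonnegative on $D(2s_1)$, has Laplacian $-\tr\rho$, and is at most $Ck$ at some point of $\overline{D(s_1)}$. Green's representation on a fixed domain between $\overline{D(s_1)}$ and $D(2s_1)$ yields
\[
0<\int_{D(s_1)}\tr\rho\,d\mu\le C'k(R),
\]
with $C'$ independent of $R$. By Lemma \ref{red}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Theorem \ref{t3}, applied to the Ricci form, gives $Ric\equiv0$ in both cases. In Theorem \ref{t2}, the holomorphic sectional curvature is nonnegative, and its mean over the unit sphere at each point is a multiple of $S=0$. It therefore vanishes, and by polarization so does the curvature tensor.
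\end{proof}

\appendix
\section{The Dirichlet Problem}

We use the following theorem of Guan and Li \cite[Theorem 1.1]{gl}. Let $(\bar X,\tilde\omega)$ be a compact Hermitian manifold of dimension $n+1\ge2$ with smooth boundary, and let $\Phi>0$ be smooth on $\bar X\times\mathbb R$. Suppose that
\[
(\tilde\omega+dd^c\psi)^{n+1}=\Phi(x,\psi)\,\tilde\omega^{n+1},\qquad \tilde\omega+dd^c\psi>0,
\]
has a smooth subsolution. Then it has a solution in $C^\infty(\bar X)$ with the same boundary values. No pseudoconvexity of $\partial X$ is required.

\begin{proof}[Proof of Proposition \ref{dir}]
Let $X=\Omega\times S^1$, with angle variable $s$, and extend $J$ by $JT=\partial_s$. This structure is integrable in setting (A) because the torsion vanishes, and is a product structure in setting (B). The local projections to the leaf spaces are holomorphic.

Take $\tilde\omega=\omega+\theta\wedge ds$ and $\Phi=e^{\beta(\psi-F)}$. As $F\ge0$, zero is a subsolution. By the maximum principle, the solution with zero boundary values is unique and nonnegative. It is therefore invariant under $G\times S^1$, and for invariant functions the equation is \eqref{ma}. The linearized Dirichlet problem is invertible, so the implicit function theorem gives smoothness in parameters.

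For (i), we have $\psi-h\le0$ on $\partial\Omega$. At an interior maximum of $\psi-h$,
\[
e^{\beta(\psi-F)}\le(1+\Delta\psi/n)^n\le(1+\Delta h/n)^n\le e^a,
\]
so $\psi-h\le a/\beta$ there. For (ii), the function $\psi-(1-1/\beta)F$ vanishes on $\partial\Omega$. At an interior minimum we have $\omega_\psi\ge\omega/\beta$, so $\psi-F\ge-(n\log\beta)/\beta$ there. Thus $\psi\ge(1-1/\beta)F-(n\log\beta)/\beta$ everywhere.
\end{proof}

\begin{lem}\label{bdry}
With the notation of Section 4, let $\beta\ge1$, $F\in\mathcal S$ and $\psi_t=P_\beta F_t$. Then $|\partial\dot\psi|^2_{\omega_\psi}\le C'\beta^{-2}$ on $\partial\Omega$, where $C'$ is independent of $\beta$, $F$ and $t$.
\end{lem}

\begin{proof}
All constants in this proof may depend on $\Omega$, $h$, $\tau$ and $a$, but not on $\beta$, $F$ or $t$. Let $w>0$ solve $\Delta w=-1$ in $\Omega$, with $w=0$ on $\partial\Omega$. Since $\Delta\psi>-n$, we have $0\le\psi\le nw$. So $|\partial\psi|\le C'$ on $\partial\Omega$. As $\psi$ vanishes on $\partial\Omega$, it follows that $\omega_\psi\le C'\omega$ on the transverse complex tangent spaces of $\partial\Omega$.

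On $\partial\Omega$ we also have $\omega_\psi^n=\omega^n$ and $\dot\psi=0$. In the identity
\[
|\partial\dot\psi|^2_{\omega_\psi}\,\omega_\psi^n=n\,d\dot\psi\wedge d^c\dot\psi\wedge\omega_\psi^{n-1}
\]
only the complex tangential part of $\omega_\psi$ then enters the right side. Hence $|\partial\dot\psi|^2_{\omega_\psi}\le C'|\partial\dot\psi|^2$ on $\partial\Omega$. Since $\dot\psi\ge0$ by \eqref{lin}, it suffices to prove $\dot\psi\le C'w/\beta$ near $\partial\Omega$.

Put $\mathcal L=\Delta_\psi-\beta$. If $\underline\psi$ is basic and $\omega_{\underline\psi}>0$, the inequality $1-x\le-\log x$ gives
\begin{equation}\label{conc}
\Delta_\psi(\psi-\underline\psi)\le\log\frac{\omega_\psi^n}{\omega_{\underline\psi}^n}\le\beta\psi-\log\frac{\omega_{\underline\psi}^n}{\omega^n}.
\end{equation}

Choose a basic $\chi_1\in C_c^\infty(\Omega,[0,1])$ equal to $1$ on $\supp h$, and $\alpha_1>0$ such that $\omega-\alpha_1dd^c\chi_1\ge e^{-1/n}\omega$. By \eqref{conc} and \eqref{lin},
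\[
\mathcal L(\psi+\alpha_1\chi_1+1/\beta)\le-\beta\alpha_1\chi_1\le\frac{\alpha_1}\tau\mathcal L\dot\psi .
\]
The maximum principle gives $\dot\psi\le(\tau/\alpha_1)(\psi+\alpha_1\chi_1+1/\beta)$. Let $\Omega'=\Omega\setminus\supp\chi_1$. On $\overline{\Omega'}$ we have $\psi\le a/\beta$ by Proposition \ref{dir}(i), and so $\dot\psi\le C'/\beta$ there.

Finally, since $\Delta w=-1$, for small $\alpha_2>0$ the form $\omega-\alpha_2dd^cw$ is positive and its $n$-th power is at least $\omega^n$. By \eqref{conc}, $\mathcal L(\psi+\alpha_2w)\le0$, whereas $\mathcal L\dot\psi=0$ in $\Omega'$. The function $w$ has a positive lower bound on $\supp\chi_1$, and $\dot\psi=0$ on $\partial\Omega$. The maximum principle on $\Omega'$ therefore gives
\[
\dot\psi\le\frac{C'}\beta(\psi+\alpha_2w)\le\frac{C'(n+\alpha_2)}\beta\,w . \qedhere
\]
\end{proof}

\begin{thebibliography}{CCHL}
\bibitem[BBG]{bbg} F. Baudoin, M. Bonnefont and N. Garofalo, A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality, Math. Ann. 358 (2014).
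\bibitem[B]{b} R. Berman, From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit, Math. Z. 291 (2019).
\bibitem[BB]{bb} R. Berman and B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc. 30 (2017).
\bibitem[CCHL]{cchl} D.-C. Chang, S.-C. Chang, Y. Han and C. Lin, On the CR Poincar\'e-Lelong equation, Yamabe steady solitons and structures of complete noncompact Sasakian manifolds, arXiv:1804.03526.
\bibitem[CF]{cf} S.-C. Chang and Y.-W. Fan, An optimal gap theorem in a complete strictly pseudoconvex CR $(2n+1)$-manifold, arXiv:1504.00786.
\bibitem[CHL]{chl} S.-C. Chang, Y. Han and C. Lin, On the three-circle theorem and its applications in Sasakian manifolds, arXiv:1801.08858.
\bibitem[CC]{cc} J. Cheeger and T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).
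\bibitem[GL]{gl} B. Guan and Q. Li, Complex Monge-Amp\`ere equations and totally real submanifolds, Adv. Math. 225 (2010).
\bibitem[LS]{ls} P. Li and R. Schoen, $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds, Acta Math. 153 (1984).
\bibitem[L1]{l1} G. Liu, Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds, Duke Math. J. 165 (2016).
\bibitem[L2]{l2} G. Liu, Complete K\"ahler manifolds with nonnegative Ricci curvature, arXiv:2404.08537.
\bibitem[MSY]{msy} N. Mok, Y.-T. Siu and S.-T. Yau, The Poincar\'e-Lelong equation on complete K\"ahler manifolds, Compositio Math. 44 (1981).
\bibitem[N]{n} L. Ni, An optimal gap theorem, Invent. Math. 189 (2012).
\bibitem[NN]{nn} L. Ni and Y. Niu, Gap theorem on K\"ahler manifold with nonnegative orthogonal bisectional curvature, arXiv:1708.03534.
\bibitem[NT]{nt} L. Ni and L.-F. Tam, Poincar\'e-Lelong equation via the Hodge-Laplace heat equation, Compos. Math. 149 (2013).
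\bibitem[P]{p} D. Popovici, Sufficient bigness criterion for differences of two nef classes, Math. Ann. 364 (2016).
\bibitem[Sa]{sa} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992).
\bibitem[Sc]{sc} G. Schumacher, Positivity of relative canonical bundles and applications, Invent. Math. 190 (2012).
\bibitem[Y]{y} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}
\end{document}
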